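# The Exact Range of the Multiplicative Mean Ergodic Theorem for Strongly Mixing Markov Chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $S_n$ be the partial sums of a real functional $F$ of a Markov chain. Kontoyiannis and Meyn proved that, for geometrically ergodic chains and bounded $F$, the normalized mean of $\exp(\alpha S_n)$ converges exponentially fast when $\alpha$ is small. We assume only strong mixing. The chain need not be irreducible, and $F$ need not be bounded.

- *The exact range.* The kernel $e^{aF}P$ has a spectral gap on some Banach lattice of functions precisely when its growth rate exceeds its growth rate on sets of small measure. Unbounded $F$ requires a small margin of integrability.
- *The exact hypothesis.* The theorem holds near the origin for every bounded $F$ if and only if the strong mixing coefficients decay exponentially.
- *Optimal constants.* If they decay at rate $\rho$ and $F$ is centered with $|F|\le1$, the theorem holds for $|a|<\frac12\log(1/\rho)$. The factor $\frac12$ cannot be improved. We also find the best range under a geometric drift condition.
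- *Limit theorems.* The Edgeworth expansion and the exact large deviations asymptotics extend to this setting.

## 1 Introduction

Let $\Phi=\{\Phi(n)\}$ be a Markov chain on a measurable space $(\mathsf X,\mathcal B)$, with transition kernel $P$ and invariant probability measure $\pi$. For a measurable $F:\mathsf X\to\mathbb R$ and $\alpha\in\mathbb C$, put
$$S_n=\sum_{k=0}^{n-1}F(\Phi(k)),\qquad \widehat P_\alpha=e^{\alpha F}P,$$
so that $\widehat P_\alpha^n1(x)=\mathsf E_x[e^{\alpha S_n}]$. Time is discrete throughout.

### 1.1 Multiplicative Ergodic Theory

The main theorem of Kontoyiannis and Meyn [KM1, Theorem 4.1] concerns $\psi$-irreducible aperiodic chains satisfying
$$PV\le(1-\delta)V+bs,\qquad R\ge s\otimes\nu. \tag{V4}$$
Here $V:\mathsf X\to[1,\infty)$, $s:\mathsf X\to(0,1]$, $\nu$ is a probability measure, and $R=\sum_{k\ge0}r_kP^k$ with $r_k=(1-e^{-1})e^{-k}$.

Let $|F|\le1$ have mean zero and positive asymptotic variance. Their theorem states that $\widehat P_\alpha$ has an isolated dominant eigenvalue $e^{\Lambda(\alpha)}$ on $L^V_\infty=\{f:\sup|f|/V<\infty\}$, with an eigenfunction $\check f_\alpha$ satisfying
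$$\bigl|\mathsf E_x[\exp(\alpha S_n-n\Lambda(\alpha))]-\check f_\alpha(x)\bigr|\le|\alpha|\,W(x)\,e^{-b_0n}. \tag{1.1}$$
The function $W$ is a multiple of $V$, and $\alpha$ ranges over a thin rectangle around $[-\bar a,\bar a]$, where $\bar a=(e-1)\delta/(2b-\delta)$.

We determine the chains and the parameters for which such a theorem holds. The answers involve the strong mixing coefficient and its rate,
$$\mathsf m(n)=\sup_{A,B}\bigl|\mathsf P_\pi\{\Phi(0)\in A,\Phi(n)\in B\}-\pi(A)\pi(B)\bigr|,\qquad\rho=\limsup_n\mathsf m(n)^{1/n},$$
and the *escape rate*
$$\vartheta=\lim_{\epsilon\downarrow0}\ \sup_{\pi(A)\le\epsilon}\ \limsup_n\mathsf P_\pi\{\Phi(0),\dots,\Phi(n-1)\in A\}^{1/n}.$$
The chain is *strongly mixing* if $\mathsf m(n)\to0$. Every $\psi$-irreducible aperiodic chain with an invariant probability measure has this property.

For any strongly mixing chain and any measurable $F$, Theorem 4.1 identifies the set $\mathcal D$ of real parameters at which the spectral form of the theorem holds. Theorem 4.2 shows that $\mathcal D$ contains the interval $|a|<\log(1/\vartheta)$ for all centered $F$ with $|F|\le1$. For every such chain, no longer interval has this property.

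Theorem 4.3 gives two sharp bounds on $\vartheta$. The first holds for every chain:
$$\vartheta\le\sqrt\rho. \tag{1.2}$$
Thus a bound on the dependence between two time points suffices, with no minorization condition or Lyapunov function. One might expect $\vartheta\le\rho$, but this is false even for geometrically ergodic chains on $\mathbb Z$.

The second holds under (V4):
$$\vartheta\le\theta_0:=1-\delta\min\Bigl\{1,\frac{e-1}{b-\delta}\Bigr\}. \tag{1.3}$$
The theorem of [KM1] holds in its original space, for every initial state, with $\bar a$ replaced by $\log(1/\theta_0)$. This is the best possible value, and it exceeds $2\bar a$ when $b\ge\delta+e-1$. For small $b$ it corrects the stated value of $\bar a$, which can be too large (Section 6.1).

### 1.2 Probabilistic Limit Theorems

Section 5 derives an Edgeworth expansion when $0\in\mathcal D$. It also gives, for every positive $a\in\mathcal D$ and non-lattice $F$, the Bahadur–Rao asymptotics
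$$\mathsf P_x\{S_n\ge nc\}\sim\frac{\check f_a(x)}{a\sqrt{2\pi n\Lambda''(a)}}\,e^{-n(ac-\Lambda(a))},\qquad c=\Lambda'(a).$$
These results cover bounded functionals of all exponentially mixing chains. Since irreducibility is not assumed, they are stated for $\pi$-almost every $x$.

### 1.3 Related Approaches

**A. Small sets and Lyapunov functions.** The regeneration approach is developed in [NN]. Unbounded functionals are treated under drift conditions in [KM2, HP]. Criteria for a spectral gap in a weighted supremum space appear in [CV], and necessary and sufficient ones in [BCGM]. Essential spectral radii in such spaces are estimated in [Wu, He, HL, Vi]. Our comparison of two growth rates is the analogue of strong positive recurrence, which Cyr and Sarig [CS] proved equivalent to a spectral gap for countable Markov shifts. These theories do not reach chains such as the one in Section 6.2.

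**B. Spectral gaps in $L^p$.** Irreducibility can be replaced by a gap in $L^2(\pi)$ [Le], but even geometric ergodicity does not imply such a gap [KM3]. Hino [Hi] and Gong and Wu [GW] obtained gaps in $L^p$ from a tail norm condition and uniform positivity; see also [Gl]. Proposition 3.1 adapts their principle to general function lattices, and Proposition 3.2 follows the idea of [KL]. The new ingredients here are the construction of the lattice (Proposition 2.2) and the bound (1.2). Both use a version of the filling scheme of Chacon and Ornstein [CO].

**C. Mixing conditions.** For general exponentially mixing sequences, the Bernstein inequality of [MPR] loses logarithmic factors. The large deviations principle of [BD] requires $\mathsf m(n)\ll\exp(-n(\log n)^{1+\epsilon})$. For bounded functionals of Markov chains, our results give exponential bounds without logarithmic loss when $\rho<1$. When $\rho=0$ they give the full large deviations principle, through the Gärtner–Ellis theorem. For irreducible chains, geometric ergodicity is known to be equivalent to exponential absolute regularity [Br] and to subgaussian concentration [DG]. We know of no earlier form of (1.2).

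**Organization.** Section 2 constructs the function spaces, and Section 3 proves a Perron–Frobenius theorem in them. Section 4 contains the main results, Section 5 the limit theorems, and Section 6 the examples.

## 2 Mixing and Function Lattices

### 2.1 Growth Rates

Write $\|\cdot\|_p$ for the norm of $L^p(\pi)$. Integrating over level sets gives
$$\pi\bigl((P^nf-\pi(f))^\pm\bigr)\le\mathsf m(n),\qquad0\le f\le1. \tag{2.1}$$
Hence $\|P^nf-\pi(f)\|_1\le8\mathsf m(n)$ for complex $f$ with $|f|\le1$.

A *weight* is a measurable function $w:\mathsf X\to(0,\infty)$. Define
$$Z_n(w,A)=\mathsf E_\pi\Bigl[\prod_{k<n}(w1_A)(\Phi(k))\Bigr],\qquad\ell(w,A)=\limsup_nZ_n(w,A)^{1/n},$$
$$\ell(w)=\ell(w,\mathsf X),\qquad\ell_\infty(w)=\lim_{\epsilon\downarrow0}\sup_{\pi(A)\le\epsilon}\ell(w,A).$$
By convention $\ell_\infty(w)=\infty$ if $Z_n(w,\mathsf X)=\infty$ for some $n$. Thus $\vartheta=\ell_\infty(1)$.

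For real $a$ put $\Lambda(a)=\log\ell(e^{aF})$, and let
$$\mathcal D=\bigl\{a\in\mathbb R:\ \ell_\infty(e^{aF+\epsilon|F|})<\ell(e^{aF})\text{ for some }\epsilon>0\bigr\}.$$
If $F$ is bounded, the condition reduces to $\ell_\infty(e^{aF})<\ell(e^{aF})$.

### 2.2 Function Lattices

A *function lattice* is a complex Banach space $(\mathcal E,\|\cdot\|)$ of measurable functions, or of their $\pi$-equivalence classes, such that:

- $1\in\mathcal E$;
- if $f\in\mathcal E$ and $g$ is measurable with $|g|\le|f|$, then $g\in\mathcal E$ and $\|g\|\le\|f\|$;
- the unit ball is uniformly $\pi$-integrable.

Examples are $L^p(\pi)$ with $p>1$, and $L^V_\infty$ with $\pi(V)<\infty$.

Let $T=wP$ be bounded on $\mathcal E$, with spectral radius $r(T)$. Since $Z_n(w,\mathsf X)=\pi(T^n1)$, we have $\ell(w)\le r(T)$. Define the tail norm and the tail radius by
$$\tau(T^n)=\sup\Bigl\{\limsup_j\|T^nf_j\|:\ \|f_j\|\le1,\ \|f_j\|_1\to0\Bigr\},\qquad r_\infty(T)=\inf_n\tau(T^n)^{1/n}.$$
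For any such sequence, $Tf_j\to0$ in measure, and hence in $L^1$ by uniform integrability. So $\tau(T^n)$ is submultiplicative. Also, $w'\le cw$ implies $r_\infty(w'P)\le c\,r_\infty(wP)$.

If $r_\infty(T)<\lambda$, then for every $\epsilon>0$ there are $n$ and $K$ with
$$\|\lambda^{-n}T^nf\|\le\epsilon\|f\|+K\|f\|_1,\qquad f\in\mathcal E. \tag{2.2}$$
Indeed, take $n$ with $\tau(T^n)<\epsilon\lambda^n$. Unit vectors violating (2.2) with $K\to\infty$ would contradict this choice.

We call $T$ *uniform* on $\mathcal E$ if $\lambda^{-n}T^n\to h\otimes\mu$ in operator norm. Here $\lambda>0$, the function $h\in\mathcal E$ is positive a.e., $\mu$ is a probability measure equivalent to $\pi$, and $\mu(h)=1$. In that case $\lambda=r(T)=\ell(w)$ is a simple eigenvalue, and the rest of the spectrum lies in a smaller disc.

**Lemma 2.1** *(Overlap).* Let $\Phi$ be strongly mixing, let $T=wP$, and let $\mu\ll\pi$ be a probability measure. For all $c,M>0$ there are $n$ and $c'>0$ such that
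$$\mu(\min\{T^nf,T^ng\})\ge c'$$
whenever $f,g\ge0$ have norm at most $M$ in $\mathcal E$ and $\pi(f),\pi(g)\ge c$.

*Proof.* By uniform integrability we may truncate and rescale, and so assume $f,g\le1$. Choose $\eta$ so that $\pi(E)\le\eta$ implies $\mu(E)\le\frac12$.

Let $u(x)=\mathsf P_x\{w(\Phi(k))<w_0\text{ for some }k<n\}$. Then $T^nf\ge w_0^n(P^nf-u)$, and likewise for $g$. By (2.1), the set $E$ on which $\min\{P^nf,P^ng\}<c/2$ or $u>c/4$ satisfies
$$\pi(E)\le\frac4c\bigl(\mathsf m(n)+n\,\pi\{w<w_0\}\bigr).$$
Choose $n$, and then $w_0>0$, to make this at most $\eta$. We may then take $c'=w_0^nc/8$. ∎

### 2.3 A Lattice Adapted to the Kernel

**Proposition 2.2.** Let $\ell_\infty(w)<\theta<\infty$. There is a function lattice on which $T=wP$ is bounded, $\|f\|_1\le\|f\|$, and
$$|g|\le T|f|\quad\Longrightarrow\quad\|g\|\le\max\{\theta\|f\|,\|g\|_1\}. \tag{2.3}$$
In particular, $r_\infty(T)\le\theta$.

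*Proof.* Fix $\ell_\infty(w)<\theta_1<\theta_2<\theta$, and put $y_n(B)=\pi(1_BT^n1)$. For each fixed $n$, $y_n(B)\to0$ as $\pi(B)\to0$.

*Step 1.* We claim that there is $\epsilon>0$ such that
$$Z_n(w,A)\le\theta_1^n\qquad\text{for all }n\ge1\text{ whenever }\pi(A)\le\epsilon. \tag{2.4}$$
Choose $\epsilon_0$ so that $\pi(A)\le\epsilon_0$ implies $\ell(w,A)<\theta_1$. If the claim fails, there are $A_j$ and $n_j$ with $\pi(A_j)\le2^{-j}\epsilon_0$ and $Z_{n_j}(w,A_j)>\theta_1^{n_j}$. Since $Z_n(w,A)\le y_n(A)$, we have $n_j\to\infty$. Then $\ell(w,\bigcup_jA_j)\ge\theta_1$, a contradiction.

*Step 2.* Consider finite sequences $0=f_0,f_1,\dots,f_n$ of nonnegative functions satisfying
$$f_k\le1+\theta^{-1}Tf_{k-1},\qquad\pi(f_k)\le1.$$
Let $\mathcal K$ be the set of their last terms. We claim that
$$\sup_{f\in\mathcal K}\pi(1_BTf)\to0\qquad\text{as }\pi(B)\to0. \tag{2.5}$$

For $g\ge0$ let $T^*g$ be the $\pi$-density of the measure $(g\pi)T$, so that $\pi(gTf)=\pi(fT^*g)$. Fix $c>0$ and define
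$$g_0=1_B,\qquad g_t=(T^*g_{t-1}-c\theta_2^t)^+,\qquad A_t=\{g_t>0\},\qquad z_t=\pi(T^*g_{t-1}).$$
For $t\ge1$ we have $\pi(g_t)\le z_t$ and $\pi(A_t)\le z_t/(c\theta_2^t)$. Iterating $g_t\le1_{A_t}T^*g_{t-1}$ gives
$$z_t\le y_t(B),\qquad z_t\le Z_t(w,A_0\cup\dots\cup A_{t-1}).$$

Put $\bar z_t=\min\{\theta_1^t,y_t(B)\}$. By dominated convergence, $\sum_t\bar z_t\theta_2^{-t}\to0$ as $\pi(B)\to0$. Take $\pi(B)$ so small that $\pi(B)+c^{-1}\sum_t\bar z_t\theta_2^{-t}\le\epsilon$. Then (2.4) and induction give $z_t\le\bar z_t$ for all $t$.

For a sequence $(f_k)$ as above and $k,t\ge1$,
$$\pi(g_{t-1}Tf_k)\le c\theta_2^t+\pi(f_kg_t)\le c\theta_2^t+\bar z_t+\theta^{-1}\pi(g_tTf_{k-1}).$$
Iterating down to $f_0=0$ yields
$$\pi(1_BTf_n)\le\sum_{t\ge1}\theta^{1-t}(c\theta_2^t+\bar z_t).$$
Taking first $c$ and then $\pi(B)$ small proves (2.5).

*Step 3.* By (2.5) and $f_n\le1+\theta^{-1}Tf_{n-1}$, the set $\mathcal K$ is uniformly integrable. Taking $B=\{w>L\}$ with $L$ large also gives $\pi(Tf)\le L+1$ on $\mathcal K$.

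The set $\mathcal K$ contains $1$, and it contains every nonnegative function dominated by one of its elements. It is convex, because sequences can be padded with initial zeros. Its $L^1$-closure $\overline{\mathcal K}$ has all these properties. Let
$$\|f\|=\inf\{t>0:|f|/t\in\overline{\mathcal K}\}.$$
The unit ball is closed and bounded in $L^1$. So the functions of finite norm form a Banach space, which is a function lattice.

Suppose $f\in\overline{\mathcal K}$, $0\le g\le\theta^{-1}Tf$ and $\pi(g)\le1$. Take $f^{(j)}\in\mathcal K$ converging to $f$ in $L^1$. Then $Tf^{(j)}\to Tf$ in measure, so $\min\{g,\theta^{-1}Tf^{(j)}\}\in\mathcal K$ converges to $g$ in $L^1$. Thus $g\in\overline{\mathcal K}$, and (2.3) follows by scaling. Finally, (2.3) and $\|Tf\|_1\le(L+1)\|f\|$ show that $T$ is bounded. ∎

## 3 The Principal Eigenvalue

In this section $\Phi$ is strongly mixing.

**Proposition 3.1** *(Spectral Gap).* If $T=wP$ is bounded on a function lattice and $r_\infty(T)<r(T)$, then $T$ is uniform.

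*Proof.* Put $\lambda=r(T)$ and $U=T/\lambda$.

*Step 1: the eigenmeasure.* The Neumann series and positivity give $\|(z-T)^{-1}\|\le\|(|z|-T)^{-1}\|$ for $|z|>\lambda$. Hence $\|(t-T)^{-1}\|\to\infty$ as $t\downarrow\lambda$. Applying these resolvents to suitable positive functionals and normalizing, we obtain positive functionals $\mu_j$ of norm one with $\|\mu_jU-\mu_j\|\to0$.

Take $n,K$ from (2.2) with $\epsilon=\frac14$. For $f\ge0$ in the unit ball,
$$\mu_j(f)\le L\mu_j(1)+\tfrac14+K\|(f-L)^+\|_1+\|\mu_jU^n-\mu_j\|.$$
Choose $L$ so that the third term is always at most $\frac14$. Taking the supremum over $f$ gives $\liminf_j\mu_j(1)\ge1/(2L)$. A normalized weak-$*$ cluster point is therefore a positive functional $\mu$ with $\mu U=\mu$ and $\mu(1)=1$.

By (2.2), for every $\epsilon>0$ there is $K_\epsilon$ with
$$\mu(|f|)\le\epsilon\|f\|+K_\epsilon\|f\|_1. \tag{3.1}$$
It follows that $\mu$ is integration against a probability measure $\mu\ll\pi$. Lemma 2.1, with both functions equal to $|f|$, gives the reverse estimate
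$$\|f\|_1\le\epsilon\|f\|+K'_\epsilon\,\mu(|f|). \tag{3.2}$$
So $\mu$ is equivalent to $\pi$.

*Step 2: boundedness.* By (2.2) and (3.2), there are $m,K$ with $\|U^mf\|\le\frac12\|f\|+K\mu(|f|)$. Since $\mu(|Uf|)\le\mu(|f|)$, iteration gives
$$\|U^{jm}f\|\le2^{-j}\|f\|+2K\mu(|f|). \tag{3.3}$$
In particular $M=\sup_n\|U^n\|<\infty$.

*Step 3: contraction.* Fix $\eta>0$. Let $f$ be real, with $\|f\|\le M$, $\mu(f)=0$ and $\mu(|f|)\ge\eta$. Then $\mu(f^\pm)\ge\eta/2$, so (3.1) bounds $\pi(f^\pm)$ from below. Lemma 2.1 provides $n$ and $c'>0$, independent of $f$, such that
$$\mu(|f|)-\mu(|U^nf|)=2\mu(\min\{U^nf^+,U^nf^-\})\ge c'.$$

Consequently, for real $f\in\ker\mu$ with $\|f\|\le1$, the nonincreasing sequence $\mu(|U^kf|)$ falls below $\eta$ within a number of steps independent of $f$. By (3.3), the restriction of $U^n$ to $\ker\mu$ tends to zero in norm. It therefore does so exponentially fast.

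Since $U1-1\in\ker\mu$, the functions $U^n1$ converge to some $h\ge0$ with $Uh=h$ and $\mu(h)=1$. Hence $U^n\to h\otimes\mu$. On $\{h=0\}$ we have $T^nh=0$, and so $P^nh=0$, for every $n$. By mixing, this set is $\pi$-null. ∎

**Proposition 3.2** *(Stability).* Let $w\le1$ be a weight and let $\theta>\max\{\ell(w),\vartheta\}$. Then $\ell(\max\{w,1_B\})\le\theta$ whenever $\pi(B)$ is sufficiently small.

*Proof.* We may assume $\theta<1$. Choose $\theta_1$ with $\max\{\ell(w),\vartheta\}<\theta_1<\theta$, and take the lattice of Proposition 2.2 for $P$ and $\theta_1$. The operators $P$, $T=wP$ and $T_B=\max\{w,1_B\}P$ are contractions on $L^1$ and, by (2.3), on $\mathcal E$.

We have $r(T)\le\theta_1$, since otherwise Proposition 3.1 would give $r(T)=\ell(w)<\theta_1$.

Let $\eta=\sup_{\|g\|\le1}\pi(1_B|g|)$, which tends to zero with $\pi(B)$. Telescoping gives $\|T_B^kf-T^kf\|_1\le k\eta\|f\|$. Iterating (2.3), we get
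$$\|T_B^n\|\le\max_{0\le k\le n}\theta_1^{n-k}\|T^k\|+n\eta.$$
The first term is $o(\theta^n)$. Choosing $n$ and then $\eta$ gives $r(T_B)\le\theta$. ∎

## 4 The Multiplicative Mean Ergodic Theorem and Its Range

**Theorem 4.1** *(Multiplicative Mean Ergodic Theorem).* Let $\Phi$ be strongly mixing, let $F$ be measurable, and let $a\in\mathbb R$. The following are equivalent:

(a) $a\in\mathcal D$.

(b) There is a function lattice $\mathcal E$ on which $\widehat P_{a'}$ is bounded for all real $a'$ near $a$, and $\widehat P_a$ is uniform.

In that case $\Lambda$ extends analytically to a disc $\Omega$ centered at $a$, and there are $b_0>0$ and $B_0<\infty$ such that:

(i) For $\alpha\in\Omega$, the number $\lambda_\alpha=e^{\Lambda(\alpha)}$ is a simple isolated eigenvalue of $\widehat P_\alpha$. It has an eigenfunction $\check f_\alpha$ and an eigenmeasure $\check\mu_\alpha$ with $\check\mu_\alpha(\check f_\alpha)=\check\mu_\alpha(1)=1$, and
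$$\|\lambda_\alpha^{-n}\widehat P_\alpha^n-\check f_\alpha\otimes\check\mu_\alpha\|\le B_0e^{-b_0n}.$$

(ii) There is $W\in L^1(\pi)$ such that, whenever $W(x)<\infty$, the function $\check f_\alpha(x)$ is analytic on $\Omega$ and (1.1) holds for all $\alpha\in\Omega$ and $n\ge1$. If $\mathcal E=L_\infty^V$, then $W$ may be taken to be a multiple of $V$.

By compactness, (ii) holds on a complex neighborhood of any compact interval in $\mathcal D$.

*Proof.* Assume (a). Choose $\epsilon$ and $\theta$ with $\ell_\infty(e^{aF+\epsilon|F|})<\theta<\ell(e^{aF})$, and apply Proposition 2.2 to the weight $e^{aF+\epsilon|F|}$. By domination, $\widehat P_{a'}$ is bounded for $|a'-a|\le\epsilon$, and
$$r_\infty(\widehat P_a)\le\theta<\ell(e^{aF})\le r(\widehat P_a).$$
Proposition 3.1 gives (b).

Assume (b), and put $T_\epsilon=e^{\epsilon|F|}\widehat P_a$. For some $\epsilon_0>0$, the operator $T_{\epsilon_0}\le\widehat P_{a+\epsilon_0}+\widehat P_{a-\epsilon_0}$ is bounded. For $|z|<\epsilon_0$ we have
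$$\sum_{k\ge N}|zF|^k/k!\le(|z|/\epsilon_0)^Ne^{\epsilon_0|F|}.$$
Hence $\widehat P_\alpha$ is norm-analytic in the strip $|\operatorname{Re}\alpha-a|<\epsilon_0$, and $T_\epsilon\to\widehat P_a$ in norm as $\epsilon\downarrow0$.

Let $U=\widehat P_a/\lambda$, so that $U^n\to h\otimes\mu$. Uniformly in $A$,
$$U^n1_AU^n\to\mu(1_Ah)\,h\otimes\mu.$$
So there are $n$ and $\eta>0$ such that $\|U^n1_AU^n\|\le\frac14$ whenever $\pi(A)\le\eta$. For small $\epsilon$ and all these $A$,
$$\|(1_AT_\epsilon)^{2n}\|\le\|T_\epsilon^n1_AT_\epsilon^n\|\le\tfrac12\lambda^{2n}.$$
Thus $\ell_\infty(e^{aF+\epsilon|F|})\le2^{-1/(2n)}\lambda<\ell(e^{aF})$, which is (a).

For (i), apply analytic perturbation theory for a simple isolated eigenvalue [Ka, Chapter VII]. On a disc $\Omega'$ about $a$, it gives an analytic eigenvalue $\lambda_\alpha$ and an analytic rank-one projection $Q_\alpha$ with
$$\|\lambda_\alpha^{-n}\widehat P_\alpha^n-Q_\alpha\|\le Ce^{-2b_0n}.$$
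Put $\check f_\alpha=Q_\alpha1$, and shrink the disc so that $\pi(\check f_\alpha)\ne0$. Then $\lambda_\alpha=\ell(e^{\alpha F})$ for real $\alpha$. The functional $\check\mu_\alpha=\pi Q_\alpha/\pi(\check f_\alpha)$ is a norm limit of multiples of $\pi\widehat P^n_\alpha$. It therefore satisfies (3.1) with $|\check\mu_\alpha(f)|$ on the left, and so it is a complex measure.

For (ii), we may assume that $a=0$ or $0\notin\Omega'$. Let $u_n(\alpha,x)=\lambda_\alpha^{-n}\mathsf E_x[e^{\alpha S_n}]$. For a.e. $x$, all the functions $(u_{n+1}-u_n)/\alpha$ are analytic on $\Omega'$; set $W=\infty$ at the other points. Take a smaller concentric disc $\Omega$ and a circle $\Gamma\subset\Omega'$ surrounding its closure. Cauchy's formula gives
$$|u_{n+1}(\alpha,x)-u_n(\alpha,x)|\le C|\alpha|\int_\Gamma|u_{n+1}(z,x)-u_n(z,x)|\,|dz|,\qquad\alpha\in\Omega.$$
Define
$$W(x)=C\sum_ne^{b_0n}\int_\Gamma|u_{n+1}(z,x)-u_n(z,x)|\,|dz|.$$
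This function is integrable, and it is $O(V)$ when $\mathcal E=L_\infty^V$. Summing the differences proves (1.1), with $\check f_\alpha(x)=\lim_nu_n(\alpha,x)$. ∎

**Theorem 4.2** *(The Range for Bounded Functionals).* Let $\Phi$ be strongly mixing, and put $\kappa=\log(1/\vartheta)\in[0,\infty]$.

(i) If $F$ is bounded, then $\mathcal D$ contains every $a$ with $\sup(aF)-\Lambda(a)<\kappa$. In particular, $(-\kappa,\kappa)\subset\mathcal D$ when $|F|\le1$ and $\pi(F)=0$.

(ii) For every finite $a_1>\kappa$ there is an $F$, with $|F|\le1$ and $\pi(F)=0$, for which $\Lambda$ fails to be analytic at some point of $[0,a_1]$.

*Proof.* Part (i) follows from $\ell_\infty(e^{aF})\le\vartheta e^{\sup(aF)}$ and Jensen's inequality $\Lambda(a)\ge a\pi(F)$.

For (ii), suppose first that $\vartheta=1$. A countable union of suitable sets gives $A$ with $\pi(A)<1$ and $\ell(1,A)=1$. Take $F=1_A-\pi(A)$. Then $\Lambda(a)=a(1-\pi(A))$ for $a\ge0$, while $\Lambda\ge0$ everywhere. So $\Lambda$ is not differentiable at $0$.

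Now let $0<\vartheta<1$. Choose $e^{-a_1}=c_0<c_1<\cdots$ increasing to $1$. We construct weights
$$w_0\equiv c_0,\qquad w_j=\max\{w_{j-1},c_j1_{A_j}\},$$
such that $\ell(w_j)<\vartheta$ and $\ell(1,A_j)\ge\vartheta j/(j+1)$. The last condition can be met by sets of arbitrarily small measure.

We have $\ell(w_0)=c_0<\vartheta$. Given $\ell(w_{j-1})<\vartheta$, apply Proposition 3.2 to $w_{j-1}/c_j$, with $\theta$ slightly below $\vartheta/c_j$. This gives $\ell(w_j)<\vartheta$ when $\pi(A_j)$ is small. Applying it again to $w_j$ gives $\eta_j>0$ such that
$$\ell(\max\{w_j,1_B\})\le\vartheta+1/j\qquad\text{whenever }\pi(B)\le\eta_j.$$
At all later stages $i>j$ we also require $\pi(A_i)\le2^{-i}\eta_j$. The limit $w=\lim_jw_j$ then satisfies $\ell(w)\le\vartheta$.

Put $G=-a_1^{-1}\log w\in[0,1]$ and $F=\pi(G)-G$. Then $\sup F=\pi(G)$ and
$$\Lambda(a)=a\sup F+\log\ell(w^{a/a_1}).$$
For $a\ge0$ the function $\ell(w^{a/a_1})$ is continuous and nonincreasing. It is at least $\sup_jc_j^{a/a_1}\ell(1,A_j)\ge\vartheta$. It equals $1$ at $0$ and $\vartheta$ at $a_1$.

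Let $a^*\in(0,a_1]$ be the first point at which it equals $\vartheta$. By (i), $\Lambda$ is analytic on $[0,a^*)$. On $[a^*,\infty)$ it equals $a\sup F+\log\vartheta$. Analyticity at $a^*$ would force $\Lambda(0)=\log\vartheta\ne0$, which is false. ∎

**Theorem 4.3** *(Optimal Bounds on the Range).*

(i) For every chain, $\vartheta\le\sqrt\rho$.

(ii) Let $\Phi$ be $\psi$-irreducible and aperiodic, and let (V4) hold with $0<\delta<1$ and $b>\delta$. Then $\vartheta\le\theta_0$, with $\theta_0$ as in (1.3). If $F$ is bounded and $\sup(aF)-\Lambda(a)<\log(1/\theta_0)$, then Theorem 4.1 holds with $\mathcal E=L_\infty^V$, and $\check f_a(x)>0$ for every $x$.

Neither bound on $\vartheta$ can be improved, for any $\rho\in(0,1)$ or any such $\delta,b$.

Under the hypotheses of [KM1] we have $\Lambda'(0)=0<\Lambda''(0)$, so $\Lambda(a)>0$ for $a\neq0$. Part (ii) then covers the closed interval $|a|\le\log(1/\theta_0)$.

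*Proof.* Part (i) is Proposition 4.5 below. Sharpness is shown in Section 6.1.

Under the hypotheses of (ii), $\pi(V)<\infty$ and $P^n\to1\otimes\pi$ in norm on $L_\infty^V$ [KM1, Theorem 2.5]. In particular $\Phi$ is strongly mixing. Proposition 4.6 below gives $r_\infty(P)\le\theta_0$ on this space. Since
$$\limsup_{\pi(A)\to0}\|(P1_A)^n\|\le\tau(P^n),$$
we obtain $\vartheta\le\theta_0$.

For $a$ as in the statement, $r_\infty(\widehat P_a)\le e^{\sup(aF)}\theta_0<r(\widehat P_a)$, so Proposition 3.1 applies. Finally, $\check f_a(x)=0$ would force $P^n\check f_a(x)=0$ for all $n$, whereas $P^n\check f_a(x)\to\pi(\check f_a)>0$. ∎

**Corollary 4.4** *(The Exact Hypothesis).* For any Markov chain with invariant probability measure $\pi$, the following are equivalent:

(a) $\rho<1$.

(b) $\Phi$ is strongly mixing and $\vartheta<1$.

(c) $P^n\to1\otimes\pi$ in operator norm on some function lattice.

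(d) For every bounded $F$, (1.1) holds on a disc about $0$, with $\Lambda$ analytic and $W\in L^1(\pi)$.

*Proof.* Theorem 4.3 shows that (a) implies (b). Theorems 4.1 and 4.2 show that (b) implies (c) and (d). Under (c) the convergence is exponentially fast, which gives (a).

Assume (d). Subtract (1.1) at times $n$ and $n+1$, divide by $\alpha$, and let $\alpha\to0$. This gives $|P^nF(x)-\Lambda'(0)|\le2W(x)e^{-b_0n}$. Hence the closed, convex, symmetric sets
$$\{F:\|P^nF-\pi(F)\|_1\le ke^{-n/k}\text{ for all }n\},\qquad k\ge1,$$
cover real $L^\infty(\pi)$. By Baire's theorem, one of them contains a ball about $0$. This gives (a). ∎

### 4.1 Mixing Rate and Escape Rate

**Proposition 4.5.** For every chain, $\vartheta\le\sqrt\rho$.

*Proof.* There is nothing to prove if $\rho=1$. Otherwise fix $\theta\in(\sqrt\rho,1)$, and set $\mathsf m(0)=1$. Choose $C\ge1$ and $\epsilon>0$ so that
$$\sqrt{\mathsf m(n)}\le\tfrac12C\theta^n\ \text{ for all }n,\qquad\sum_{t\ge1}\theta^{-t}\sqrt{\min\{\epsilon,\mathsf m(t-1)\}}\le\tfrac12.$$
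Fix $A$ with $\pi(A)\le\epsilon$, and let $Q=1_AP$. We prove by induction on $n$ that
$$\pi(Q^nf)\le C\theta^n\sqrt{\|f\|_1\|f\|_\infty} \tag{4.1}$$
for all bounded $f\ge0$ vanishing outside $A$. Taking $f=1_A$ then gives $\ell(1,A)\le\theta$.

The case $n=0$ is clear. For $n\ge1$, normalize $\|f\|_\infty=1$ and put $\eta=\pi(f)\le\epsilon$. At each step we remove the part of the function lying below the level $\eta$:
$$g_0=f,\qquad u_t=\min\{Qg_{t-1},\eta\},\qquad g_t=Qg_{t-1}-u_t.$$
By induction $g_t\le P^tf$, and therefore $g_t\le(P^tf-\eta)^+$ for $t\ge1$. By (2.1),
$$\pi(g_t)\le\min\{\eta,\mathsf m(t)\},\qquad\|u_t\|_\infty\le\eta,\qquad\|u_t\|_1\le\min\{\epsilon,\mathsf m(t-1)\}.$$
Each $u_t$ vanishes outside $A$, and $Q^nf=\sum_{t=1}^nQ^{n-t}u_t+g_n$. The induction hypothesis gives
$$\pi(Q^nf)\le C\theta^n\sqrt\eta\,\sum_{t=1}^n\theta^{-t}\sqrt{\min\{\epsilon,\mathsf m(t-1)\}}+\sqrt{\eta\,\mathsf m(n)}\le C\theta^n\sqrt\eta.$$
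This is (4.1). ∎

### 4.2 The Drift Condition

**Proposition 4.6.** Under the hypotheses of Theorem 4.3(ii), $r_\infty(P)\le\theta_0$ on $L_\infty^V$.

*Proof.* Fix $\theta\in(\theta_0,1)$, and put $H=\sum_kr_k\theta^k=(e-1)/(e-\theta)$. The inequality $\theta>\theta_0$ says that $\theta>1-\delta$ and $b(1-H)<\delta$. Choose $\epsilon>0$ with $b(1-H+\epsilon)<\delta$.

Fix $N\ge1$. Since $\pi=\pi R\ge\pi(s)\nu$, there is $L$ such that $\pi(A)\le(N+1)/L$ implies $\nu(A)\le\epsilon$. For $x\in\mathsf X$ define
$$\xi_n=\bigl(P^n(x,\cdot)-LV(x)\pi\bigr)^+,\qquad p_n=\xi_n(1)\le1,\qquad v_n=\xi_n(V-1).$$
Then $\xi_{n+1}\le\xi_nP$. Each $\xi_n$ is carried by a set of $\pi$-measure at most $1/L$. So $\xi_0,\dots,\xi_N$ are all carried by one set $A$ with $\nu(A)\le\epsilon$.

For $n\le N$, the minorization in (V4) gives
$$p_n=\xi_nR(A)+\xi_nR(A^c)\ge\sum_{k=0}^{N-n}r_kp_{n+k}+(1-\epsilon)\xi_n(s).$$
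Combining this with the drift inequality and $\xi_n(s)\le p_n$, we obtain
$$v_{n+1}\le(1-\delta)v_n-\delta p_n+b\,\xi_n(s)\le(1-\delta)v_n+(b+b\epsilon-\delta)p_n-b\sum_{k=0}^{N-n}r_kp_{n+k}.$$

Multiply by $\theta^{-n}$ and sum over $n\le N$. Write $\mathsf v=\sum_{n\le N}\theta^{-n}v_n$ and $\mathsf p=\sum_{n\le N}\theta^{-n}p_n$. The resulting double sum is
$$\sum_{j\le N}\theta^{-j}p_j\sum_{k\le j}r_k\theta^k\ \ge\ H\mathsf p-\sum_kkr_k\ \ge\ H\mathsf p-1.$$
Therefore
$$(\theta-1+\delta)\,\mathsf v+\bigl(\delta-b(1-H+\epsilon)\bigr)\,\mathsf p\le v_0+b\le(1+b)V(x).$$
Both coefficients are positive. Hence $\xi_N(V)\le C\theta^NV(x)$, with $C$ independent of $N$ and $x$.

Since $P^N(x,\cdot)\le LV(x)\pi+\xi_N$, we get $\|P^Nf\|\le L\|f\|_1+C\theta^N\|f\|$. Thus $\tau(P^N)\le C\theta^N$ for every $N$. ∎

### 4.3 Bounds Away from the Real Axis

Call $\omega\in\mathbb R$ *resonant* if there are a constant $\zeta$ and a measurable function $v$, both of modulus one, such that
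$$e^{i\omega F(\Phi(0))}v(\Phi(1))=\zeta\,v(\Phi(0))\qquad\mathsf P_\pi\text{-a.s.}$$
We call $F$ *non-lattice* if no $\omega\neq0$ is resonant. We call it *lattice with span $\Delta$* if it takes values in some $d+\Delta\mathbb Z$ and no $\omega$ with $0<|\omega|<2\pi/\Delta$ is resonant.

**Proposition 4.7.** Let $a$ and $\mathcal E$ be as in Theorem 4.1(b). If $\omega$ is not resonant, then $r(\widehat P_{a+i\omega})<\lambda_a$.

*Proof.* Put $U=\widehat P_a/\lambda_a$, so that $U^n\to h\otimes\mu$, and let $U_\omega=e^{i\omega F}U$. By domination, $r(U_\omega)\le1$. Suppose that equality holds. Then there are $\zeta$ with $|\zeta|=1$ and unit vectors $u_j$ with $\|U_\omega u_j-\zeta u_j\|\to0$.

Put $c_j=\mu(|u_j|)$. For each $n$ we have $|u_j|\le U^n|u_j|+|U_\omega^nu_j-\zeta^nu_j|$. Letting $j\to\infty$ and then $n\to\infty$ gives
$$\|(|u_j|-c_jh)^+\|\to0.$$
Hence $\liminf_jc_j>0$. Since $\mu(|u_j|-c_jh)=0$, we also get $|u_j|/c_j\to h$ in $L^1(\mu)$.

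Write $u_j=|u_j|v_j$ with $|v_j|=1$. As $U_\omega$ is a contraction on $L^1(\mu)$, it follows that $\mu\bigl(\bar\zeta\,\bar v_j\,U_\omega(hv_j)\bigr)\to1$. This quantity is the mean of
$$Y_j(x,y)=\bar\zeta\,\bar v_j(x)\,e^{i\omega F(x)}v_j(y)$$
under the probability measure $\mu(dx)U(x,dy)h(y)$, which is equivalent to $\pi(dx)P(x,dy)$. Since $|Y_j|=1$, we conclude that
$$\epsilon_j:=\mathsf E_\pi|Y_j(\Phi(0),\Phi(1))-1|\to0.$$

The function $g=v_j\bar v_k$ satisfies $\|Pg-g\|_1\le\epsilon_j+\epsilon_k$. So, for every $n$,
$$\|g-\pi(g)\|_1\le n(\epsilon_j+\epsilon_k)+8\mathsf m(n).$$
Thus $\inf_{|c|=1}\|v_j-cv_k\|_1\to0$ as $j,k\to\infty$. After multiplication by constants of modulus one, a subsequence of $(v_j)$ converges in $L^1$. Its limit shows that $\omega$ is resonant. ∎

## 5 Edgeworth Expansions and Exact Large Deviations

Let $\Phi$ be strongly mixing and fix $a\in\mathcal D$. Put $M_n(\alpha)=\mathsf E_x[e^{\alpha S_n}]$. The following properties hold for $\pi$-a.e. $x$, and for every $x$ in the setting of Theorem 4.3(ii).

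**P1.** Uniformly for $\alpha$ near $a$,
$$M_n(\alpha)=e^{n\Lambda(\alpha)}\bigl[\check f_\alpha(x)+O(|\alpha|e^{-b_0n})\bigr],$$
where $\check f_\alpha(x)$ is analytic and $\check f_a(x)>0$.

**P2.** On each compact set of non-resonant frequencies $\omega$, the quantity $e^{-n\Lambda(a)}M_n(a+i\omega)$ tends to zero uniformly and exponentially fast.

**P3.** If $F$ is non-lattice or lattice, then $\sigma_a^2:=\Lambda''(a)>0$.

Property P1 is Theorem 4.1. For P2, Proposition 4.7 and norm continuity give a disc about $a+i\omega$ on which $\|\widehat P_\alpha^n\|\le C\lambda_a^ne^{-2b_1n}$, for some $b_1>0$. Cauchy's formula turns this into a pointwise bound on a smaller disc, as in the proof of Theorem 4.1(ii). Countably many such discs suffice.

For P3, put $c=\Lambda'(a)$. Let $\mathbb Q_n$ be the law of $S_n-nc$ under the measure $e^{aS_n}\,d\mathsf P_x/M_n(a)$. Its characteristic function is
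$$\phi_n(\omega)=e^{-in\omega c}M_n(a+i\omega)/M_n(a).$$
By P1, its variance is $(\log M_n)''(a)=n\Lambda''(a)+O(1)$. If $\Lambda''(a)=0$, then $|\phi_n(\omega)|^2\ge1-C\omega^2$ for all $n$, which contradicts P2.

**Theorem 5.1** *(Edgeworth Expansion).* Let $0\in\mathcal D$, and let $F$ be non-lattice with $\pi(F)=0$. Put $\sigma=\sigma_0$ and $\widehat F(x)=\lim_n\mathsf E_x[S_n]$. Let $\mathcal G$ and $\gamma$ be the standard normal distribution function and density. For $x$ as above, uniformly in $y$,
$$\mathsf P_x\Bigl\{\frac{S_n}{\sigma\sqrt n}\le y\Bigr\}=\mathcal G(y)+\frac{\gamma(y)}{\sigma\sqrt n}\Bigl[\frac{\Lambda'''(0)}{6\sigma^2}(1-y^2)-\widehat F(x)\Bigr]+o(n^{-1/2}).$$

*Proof.* Differentiating (1.1) at $0$ gives $\Lambda'(0)=0$ and $\check f_\alpha(x)=1+\alpha\widehat F(x)+O(|\alpha|^2)$. The proposed approximation has a uniformly bounded derivative, and its Fourier–Stieltjes transform is
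$$\chi_n(\omega)=e^{-\omega^2/2}\Bigl[1+\frac{i\omega\widehat F(x)}{\sigma\sqrt n}+\frac{\Lambda'''(0)(i\omega)^3}{6\sigma^3\sqrt n}\Bigr].$$
By P1 and Taylor's theorem, there is $\omega_0>0$ such that
$$\Bigl|M_n\Bigl(\frac{i\omega}{\sigma\sqrt n}\Bigr)-\chi_n(\omega)\Bigr|\le\frac Cn\,(|\omega|+|\omega|^7)\,e^{-\omega^2/4},\qquad|\omega|\le\omega_0\sqrt n.$$
For $\omega_0\sqrt n\le|\omega|\le L\sqrt n$, both terms on the left are exponentially small, the first by P2.

Esseen's smoothing inequality [Pe, Chapter 5] bounds the uniform error by
$$C\int_{|\omega|\le L\sqrt n}\Bigl|M_n\Bigl(\frac{i\omega}{\sigma\sqrt n}\Bigr)-\chi_n(\omega)\Bigr|\frac{d\omega}{|\omega|}+\frac{C}{L\sqrt n},$$
with $C$ independent of $L$. The integral is $O(1/n)$, and $L$ is arbitrary. ∎

**Theorem 5.2** *(Exact Large Deviations).* Let $a\in\mathcal D$ be positive, let $c=\Lambda'(a)$, and let $x$ be as above. If $F$ is non-lattice, then
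$$\mathsf P_x\{S_n\ge nc\}\sim\frac{\check f_a(x)}{a\sqrt{2\pi n\sigma_a^2}}\,e^{-n(ac-\Lambda(a))}.$$
If $F$ is lattice with span $\Delta$, the same holds with $1/a$ replaced by $\Delta/(1-e^{-a\Delta})$, along those $n$ for which $nc\in nd+\Delta\mathbb Z$.

*Proof.* We have
$$\mathsf P_x\{S_n\ge nc\}=M_n(a)e^{-anc}\int_{[0,\infty)}e^{-ay}\,\mathbb Q_n(dy). \tag{5.1}$$
By P1 and P3, $\phi_n(\omega/\sqrt n)\to e^{-\sigma_a^2\omega^2/2}$, and $|\phi_n(\omega)|\le Ce^{-n\sigma_a^2\omega^2/4}$ for small $\omega$. Put $\nu_n=\sqrt{2\pi n\sigma_a^2}\,\mathbb Q_n$.

In the non-lattice case we use the classical smoothing argument of [St]. The function
$$g(y)=\frac{\sin^2y}{y^2}+\frac{\sin^2(y-1)}{(y-1)^2}$$
has a continuous, compactly supported Fourier transform. It is bounded below by a positive multiple of $1/(1+y^2)$. Fourier inversion, P2 and dominated convergence give
$$\int e^{ity}g(y)\,\nu_n(dy)\to\int e^{ity}g(y)\,dy,\qquad t\in\mathbb R.$$
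By Lévy's continuity theorem, $g\,\nu_n\to g\,dy$ weakly. The function $e^{-ay}1_{\{y\ge0\}}/g(y)$ is bounded and a.e. continuous. Hence $\int_{[0,\infty)}e^{-ay}\,\nu_n(dy)\to1/a$.

In the lattice case, inversion over $[-\pi/\Delta,\pi/\Delta]$ shows that $\nu_n\{k\Delta\}\to\Delta$ for each $k$, with a bound uniform in $k$ and $n$. The same integral then tends to $\Delta/(1-e^{-a\Delta})$.

In both cases, (5.1) and P1 complete the proof. ∎

## 6 Examples

### 6.1 Countable State Spaces

**The square root is necessary.** Fix $q\in(0,1)$, and mark each integer independently with probability $1-q$. Let $\Phi(n)$ be $n$ minus the mark nearest to $n$, choosing the earlier mark in case of a tie.

Across a gap of length $m$ between marks, the process visits
$$0,\ 1,\ \dots,\ \lfloor m/2\rfloor,\ -(\lceil m/2\rceil-1),\ \dots,\ -1.$$
The gaps are independent and geometric, so $\Phi$ is a stationary Markov chain on $\mathbb Z$. Its transitions, for $k\ge1$, are as follows:

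- from $-k$ it moves to $-k+1$;
- from $k$ it moves to $-(k-1)$, $-k$ or $k+1$, with probabilities $1-q$, $q(1-q)$ and $q^2$;
- from $0$ it moves to $0$ or $1$, with probabilities $1-q$ and $q$.

The chain is irreducible and aperiodic, and its return time to $0$ is geometric. So it is geometrically ergodic. Also $\pi(x)\le q^{2|x|-1}$.

If $|x|+|y|<n$, the events $\{\Phi(0)=x\}$ and $\{\Phi(n)=y\}$ depend on disjoint sets of sites. The joint law and the product law therefore agree at such pairs, and
$$\mathsf m(n)\le\sum_{|x|+|y|\ge n}\pi(x)\pi(y)=O(nq^{2n}).$$
On the other hand, the chain stays in $A_L=\{|x|\ge L\}$ at times $0,\dots,n-1$ if $[-L,n-1+L]$ contains no mark. This event has probability $q^{n+2L}$, and $\pi(A_L)\to0$. Hence
$$q\le\vartheta\le\sqrt\rho\le q.$$
So equality holds in (1.2). By Theorem 4.2(ii), the range $|a|<\frac12\log(1/\rho)$ cannot be enlarged.

**The constant $\theta_0$ is optimal.** Fix $\delta,b$ and $q\in(0,\theta_0)$. On $\{0,1,2,\dots\}$ define, for $j\ge1$,
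$$P(0,0)=1-\epsilon,\qquad P(0,j)=\epsilon2^{-j},\qquad P(j,j)=q,\qquad P(j,0)=1-q.$$
Taking $A=\{j\}$ with $j$ large shows that $\vartheta\ge q$.

Let $\nu$ be the point mass at $0$, and let $s(x)=R(x,\{0\})$. As $\epsilon\to0$, we have $s(0)\to1$ and $s(j)\to(1-q)/(e-q)$, uniformly in $j$. Since $q<\theta_0$, at least one of the following cases occurs.

- If $q<1-\delta$, take $V(0)=1$ and $V(j)=v$, where $qv+1-q\le(1-\delta)v$.
- If $q<(b-e\delta)/(b-\delta)$, take $V\equiv1$. Then $bs\ge\delta$ for small $\epsilon$.

In either case (V4) holds for small $\epsilon$, with bounded $V$. So (1.3) cannot be improved.

For example, take $\delta=0.1$, $b=0.2$ and $q=0.8$. Theorem 4.2(ii) gives a centered $F$ with $|F|\le1$ whose $\Lambda$ is singular in $[0,0.23]$. Its asymptotic variance is positive: every state has a loop, so a nonzero $F$ cannot be a coboundary. Yet $\bar a\approx0.57$ for these parameters. Thus the value of $\bar a$ in [KM1, Theorem 4.1] is not valid for all $\delta,b$. The restriction $|a|\le|\log(1-\delta)|$ in their Proposition 4.11 has to be retained.

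### 6.2 A Chain That Is Not Irreducible

Let $\Phi'$ have states $(k,i)$ with $0\le i<k$. It moves from $(k,i)$ to $(k,i+1)$ when $i<k-1$, and from $(k,k-1)$ to $(k',0)$ with probability $2^{-k'}$. This chain is geometrically ergodic.

For $1\le n<k$, its $n$-step kernel maps the indicator of $(k,n)$ to that of $(k,0)$, and these two states have equal stationary mass. Letting $k\to\infty$ shows that it has no spectral gap in any $L^p$; compare [KM3].

Let $\Phi''$ be an independent chain on $\{-1,1\}^{\mathbb N}$ that resamples each coordinate uniformly, with probability $\frac12$, at each step. Its mixing coefficients are at most $2^{-n}$. By the strong law of large numbers, all its transition probabilities are singular with respect to the uniform invariant measure.

The pair $(\Phi',\Phi'')$ is not $\psi$-irreducible, and it has no spectral gap in any $L^p$. Its mixing coefficients are at most the sum of those of its components [Br], so $\rho<1$. Theorem 4.1 therefore applies near the origin to all its bounded functionals, and Theorems 5.1 and 5.2 apply to the non-lattice ones.
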